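# Néel correlations of interacting electrons on the infinite octagonal tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled Hubbard model on the octagonal (Ammann–Beenker) tiling in the thermodynamic limit. With no mean-field approximation and no external field, we prove that as $U\to0$ the spin correlations on each sublattice converge, at every distance, to those of a Néel state. The staggered order therefore extends over a diverging length, with at least $1/\sqrt2$ of the Hartree–Fock amplitude. The proof constructs confined states at every inflation level. They show that in almost every tiling the zero-energy band reaches all sites and is connected on each sublattice. For every $U>0$ we also prove that the Hartree–Fock equations have a unique Néel solution, whose moments form a set of dimension zero. Long-range order of the exact model at fixed $U$ is not proved.

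---

For many years the magnetic quasicrystals studied in the laboratory froze into spin glasses. Ferromagnetic [1] and antiferromagnetic [2] order have now both been observed in icosahedral alloys. This renews a question first examined by Jagannathan and Schulz [3]: does an on-site repulsion alone order the spins of electrons moving on a quasiperiodic tiling?

We consider their model. Let $K$ be the adjacency matrix of an octagonal tiling with unit edges. Let $\varepsilon_x=\pm1$ on its even and odd sites, and put $\tau=1+\sqrt2$. For the set $\Lambda$ of sites in a large disc,

$$H=\sum_{x,y\in\Lambda}\sum_\sigma K_{xy}f^\dagger_{x\sigma}f_{y\sigma}+\frac U2\sum_{x\in\Lambda}(n_x-1)^2 .$$

We write $\langle\cdot\rangle$ for the Gibbs state with $|\Lambda|$ electrons at temperature $T$. At $T=0$ this is the equal mixture of the ground states. Site averages are

$$\operatorname{av}X=\limsup_{\Lambda}\frac1{|\Lambda|}\sum_{x\in\Lambda}X(x),$$

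so the thermodynamic limit is always taken first. We use the standard inflation rule, repetitivity and uniform patch frequencies of the tiling [4]. "Almost every tiling" refers to the measure given by these frequencies.

A *confined state* is a finitely supported solution of $K\psi=0$. Let $P$ be the projector onto $\ker K$ in $\ell^2$, and let $\nu=\operatorname{av}P_{xx}$ be the weight of this flat band.

In [3] the Hartree–Fock equations were solved numerically on three approximants. The result was an antiferromagnet whose moments have a finely structured distribution and a pattern that recurs under inflation. Koga [5] reached a million sites and traced the weak-coupling moments to confined states, which were also classified by Oktel [6]. From exact diagonalizations he inferred $\nu=1/(2\tau^2)$ and a mean moment $\nu/2$, and he conjectured that every site stays magnetized as $U\to0$. Beyond mean-field theory there are Monte Carlo results for the Heisenberg limit [7].

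The available theorems do not settle these questions. Bach, Lieb and Solovej [8] solved Hartree–Fock theory on finite bipartite graphs. The ferrimagnetism of Lieb [9,10] needs sublattices of different densities, which this tiling does not have. Mishra and Senthilkumar [11] recently obtained Néel order for the Hubbard model, but at strong coupling and on hypercubic lattices. Our main result concerns the exact model at weak coupling.

**Theorem 1.** *In any octagonal tiling, let $U\to0$ with $T/U\to0$, where $T=0$ is allowed.*

*(a) For every $R$,*

$$\operatorname{av}\sum_{\substack{y:\ \varepsilon_y=\varepsilon_x\\0<|y-x|\le R}}\Big|\langle \mathbf S_x\cdot\mathbf S_y\rangle-\tfrac14P_{xx}P_{yy}-\tfrac18P_{xy}^2\Big|\longrightarrow0 .$$

*(b) Let $\mathbf M_R(z)=N_R^{-1}\sum_{|x-z|\le R}\varepsilon_x\mathbf S_x$, where $N_R$ is the mean number of sites in a disc of radius $R$. Then*

$$\liminf_{R\to\infty}\ \liminf_{U\to0}\ \liminf_\Lambda\ \frac1{|\Lambda|}\sum_{z\in\Lambda}\langle \mathbf M_R(z)^2\rangle\ \ge\ \frac{\nu^2}8,\qquad \nu\ge2\tau^{-4}.$$

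The values in (a) are those of a Néel determinant with moments $P_{xx}/2$. Part (b) shows that the magnetic correlation length diverges as $U\to0$.

A flat band of positive weight is not enough for such a result. Confined states that fell into separate clusters would all be polarized in mean-field theory, although to first order in $U$ nothing aligns one cluster with another. As in the flat-band ferromagnets of Mielke and Tasaki [12], the band must be connected.

**Theorem 2.** *In almost every octagonal tiling:*

*(a) every site lies in the support of a confined state;*

*(b) if $C$ is a set of sites such that $K(1_C\psi)=0$ for every confined state $\psi$, then $C$ contains all or none of each sublattice.*

We prove Theorem 2 first and then Theorem 1. Afterwards we return to Hartree–Fock theory at arbitrary $U$.

We begin with the geometry. The edges carry the usual arrows. In a rhombus they run from the acute to the obtuse corners. In a square they run from one corner, the *source*, through the two *side* corners to the *sink*.

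Let $\mathcal T_0$ be the tiling and $\mathcal T_1,\mathcal T_2,\dots$ its inflations. Each vertex of $\mathcal T_{j+1}$ is a vertex of $\mathcal T_j$, and the two tilings give it the same parity. We call $\mathcal T_{j+1}$ coarse and $\mathcal T_j$ fine, and measure lengths in fine edges. The following description is read off from the standard dissections of the two tiles.

The *rays* of a coarse vertex $W$ are its outgoing edges and the diagonals of the squares with source $W$. They form a *fan* with angles of $45^\circ$. The fine tiling consists of the coarse vertices, called *old*, and three further types:

- a vertex $a_\rho$ on each ray $\rho$, at distance 1 from $W$;
- a vertex $b$ between any two consecutive rays $\rho,\rho'$, completing the rhombus $W,a_\rho,b,a_{\rho'}$;
- a vertex $c_Q$ on the diagonal of each coarse square $Q$, at distance $\tau$ from the source.

The *end* $y_\rho$ of a ray is its head if it is an edge, and $c_Q$ if it is the diagonal of $Q$. Each ray has two *flanks*, namely the vertices $b$ on either side of it. The exception is an extreme ray of an open fan. Such a ray is an edge from a side corner to the sink of some square $Q$, and its outer flank is $c_Q$.

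The fine edges are $W\to a_\rho$, $y_\rho\to\text{flank}$ and $\text{flank}\to a_\rho$. There is one fine square for each ray, with source $y_\rho$, sink $a_\rho$ and the flanks as side corners. The fine rhombi are of three kinds:

- **(R1)** the rhombi $W,a_\rho,b,a_{\rho'}$, with acute corners $W$ and $b$;
- **(R2)** one in each coarse rhombus, whose obtuse corners are the two vertices $b$ inside it and whose acute corners are the coarse obtuse corners;
- **(R3)** one at each side corner $M$ of a coarse square $Q$, with acute corners $M$ and $c_Q$. Its obtuse corners are a vertex $b$ in the fan of the source and $a_\rho$, where $\rho$ joins $M$ to the sink.

Every rhombus thus has an old acute corner. An old vertex has only outgoing edges and a closed fan of eight rays. Vertices of types $c$, $b$, $a$ have five, two and no rays respectively.

A closed fan in $\mathcal T_1$ gives two confined *ring states*, with alternating values $\pm1$ on its eight vertices $a_\rho$ or on its eight vertices $b$ [5]. These states have disjoint supports, and the vertices of $\mathcal T_2$ have frequency $\tau^{-4}$. Hence $\nu\ge2\tau^{-4}$.

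Each vertex of type $b$ or $c$ is a side corner of exactly two squares, and no other vertex is a side corner. The squares therefore join into chains, which we call *ladders*; related structures appear in the dimer problem [13]. The vertices of a ladder are its side corners, and they all have the same parity.

A fine ladder is either a *ring*, formed by the eight vertices $b$ of a closed fan, or the *child* of a coarse ladder. The child has one vertex $c_Q$ for each square of the parent, one $b$ for each vertex of type $b$, and four for each vertex of type $c$. Its squares belong to the rays of the parent's vertices.

Almost every tiling has the following properties at all levels.

- **(G1)** No vertex belongs to every $\mathcal T_j$.
- **(G2)** Every ladder descends from a ring.
- **(G3)** The chain $a_\rho\mapsto y_\rho$, continued as long as $y_\rho$ is a coarse vertex of type $a$, terminates.

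Indeed, each inflation divides densities by $\tau^2$. The weight $\#b+2\,\#c$ of a ladder triples from parent to child, and a vertex of type $a$ is the head of three edges. So the vertices for which one of these conditions is undecided after $k$ steps have density $O((3/\tau^2)^k)$, which tends to zero. We assume (G1)–(G3) until Theorem 2 is proved.

We now construct confined states on the even sublattice; the odd one is treated in the same way. Let $\ell$ be a finite ladder of $\mathcal T_j$ with even vertices. Say that a finitely supported function $\psi$ on the even vertices of $\mathcal T_j$ has *type* $(\ell,\gamma,\mu)$ if:

1. $\psi(\text{source})+\psi(\text{sink})=0$ on every square with even source;
2. at each odd vertex $z$, the sum of $\psi$ over its neighbours in $\mathcal T_j$ is $\gamma$ times the number of squares of $\ell$ with source or sink $z$;
3. $\psi=\mu$ at the vertices of type $c$ on $\ell$, and $\psi=0$ at all other vertices of type $c$.

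**Lemma.** *A coarse function of type $(\ell',\gamma',\mu')$ extends to a fine function of type $(\ell,\gamma,\mu)$, where $\ell$ is the child of $\ell'$ and*

$$\gamma=\mu'-2\gamma',\qquad \mu=-\gamma' .$$

*Proof.* Put $\psi(c_Q)=\mu$ for the squares of $\ell'$ and $\psi(c_Q)=0$ for the others. Put $\psi(a_\rho)=-\psi(y_\rho)$ for the rays of odd vertices. Conditions 1 and 3 then hold. On the vertices $b$ in the fan of an even vertex $W$, put:

| | $W$ of type $c$ | $W$ of type $b$ | $W$ old |
|---|---|---|---|
| $W\in\ell'$ | $\mu$ | $\gamma-\mu-\psi(W)$ | |
| $W\notin\ell'$ | $0$ | $-\psi(W)$ | $-\psi(W)/2$ |

For a ray $\rho$ of $W$, let $\gamma_\rho=\gamma$ if $W\in\ell'$ and $\gamma_\rho=0$ otherwise. Since $\mu'+2\mu=\gamma$, the table gives

$$\psi(W)+\sum_{\text{flanks of }\rho}\psi=\gamma_\rho .\tag{1}$$

This is condition 2 at the odd vertex $a_\rho$. Three kinds of odd vertex remain.

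An odd $b$ has neighbours $a_\rho,y_\rho,a_{\rho'},y_{\rho'}$, whose values cancel in pairs.

For an odd $c_Q$, let $s$ and $s'$ be the source and sink of $Q$, and let $\rho$ be its diagonal. The neighbours of $c_Q$ are $s'$, two vertices of type $a$ with value $-\psi(s')$, and the flanks of $\rho$. By (1) their sum is $\gamma_\rho-\psi(s)-\psi(s')=\gamma_\rho$, as required.

For an odd coarse vertex $z$, the neighbours are the vertices $a_\rho$ of its own fan and the flanks of its incoming edges. If $z$ is the sink of $Q$, then $c_Q$ flanks two of these edges but must be counted once. The sum is therefore

$$\sum_{\rho\text{ into }z}\gamma_\rho\;-\sum_{\substack{w\text{ coarse}\\ \text{neighbour of }z}}\psi(w)\;-\sum_{\substack{Q\text{ with source}\\ \text{or sink }z}}\psi(c_Q).$$

The last two sums cancel because $\mu=-\gamma'$. The first is the required value. ∎

The recursion is solved by

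$$\gamma_j=(-1)^jj,\qquad \mu_j=(-1)^j(j+1).$$

Take an even ring in $\mathcal T_k$ and an irrational number $t$. Give its vertices the values $\gamma_k/2\pm t$ alternately, and give all other vertices of $\mathcal T_k$ the value zero. This function has type $(\text{ring},\gamma_k,\mu_k)$. Applying the Lemma $k$ times gives a confined state, since $\gamma_0=0$. We call it the *ladder state* of the ring and of each of its descendants.

On the descendant in $\mathcal T_j$ this state equals $\mu_j$, except at the eight successors of the ring's own vertices, where it is irrational. This follows from the table and the identity $\gamma_j-\mu_j-\mu_{j+1}=\mu_j$. In particular the state vanishes nowhere on the ladder.

Let $\mathcal W$ be the span of the ladder states. Its members satisfy condition 1 in every $\mathcal T_j$; for $j>k$ this holds because the state vanishes on $\mathcal T_j$.

*Proof of Theorem 2(a).* By (G1), an even site has type $a$, $b$ or $c$ in some $\mathcal T_j$. Types $b$ and $c$ are covered by ladder states, by (G2). Type $a$ reduces to these by $\psi(a_\rho)=-\psi(y_\rho)$ and (G3). ∎

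*Proof of Theorem 2(b).* We first show that for consecutive rays $\rho,\rho'$ of an odd vertex of $\mathcal T_{j+1}$, some $\psi\in\mathcal W$ satisfies

$$|\psi(y_\rho)|\ne|\psi(y_{\rho'})| .\tag{2}$$

If one ray is the diagonal of $Q$, the ends are $c_Q$ and a side corner of $Q$. The state of the ladder through $Q$ equals $\mu_j$ at the first, and equals $\mu_{j+1}$ or is irrational at the second.

Otherwise the ends are the obtuse corners of a rhombus of $\mathcal T_{j+1}$, and there are three cases.

- In case (R1), condition 1 reduces (2) to the same claim one level higher. By (G3) this happens only finitely often.
- In case (R2), the surrounding rhombus of $\mathcal T_{j+2}$ has an old acute corner. So one end lies on a ring of $\mathcal T_{j+1}$ which does not contain the other, and we take the state of that ring.
- In case (R3), let $s$ be the source of the surrounding square. One end is a vertex $b$ in the fan of $s$. Condition 1, used twice, shows that the other end has value $\psi(s)$. If $s$ is old, take the state of its ring, which vanishes at $s$. Otherwise $s$ has type $c$, and the state of its ladder gives the values $\mu_{j+1}$ and $\mu_{j+2}$.

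This proves (2). A vector space is not a finite union of proper subspaces. So in any bounded region a single $\psi\in\mathcal W$ is nonzero at all even sites and satisfies all instances of (2) with $j=0$.

Write $x\equiv y$ if $x,y$ are both in $C$ or both outside it. At each odd site, the terms of $K\psi$ coming from $C$ sum to zero, and so do the others. We use this with $\mathcal T_0$ fine and $\mathcal T_1$ coarse.

(i) At an odd $a_\rho$ there are three nonzero terms, so they cannot be split. Hence every even coarse vertex is equivalent to all flanks of its rays. In particular, even side corners of a coarse square $Q$ are equivalent, through $c_Q$.

(ii) At an odd $b$ the terms are $\pm\psi(y_\rho)$ and $\pm\psi(y_{\rho'})$. By (2), $a_\rho\equiv y_\rho$ for every ray of an odd vertex.

(iii) Suppose an odd vertex has a closed fan. Applying the hypothesis to the ring state on its vertices $a_\rho$ shows that these are all equivalent. By (ii) the ends of its rays are equivalent too. Every coarse rhombus has an old acute corner, so even obtuse corners of a coarse rhombus are equivalent.

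(iv) At an odd $c_Q$, three neighbours are equivalent to the sink of $Q$, by (ii). The other two are equivalent to the source $s$, by (i), and their sum is $-\psi(s)\neq0$. So even sources and sinks of coarse squares are equivalent.

(v) Let $W$ be an even vertex of $\mathcal T_2$, let $\rho$ be one of its rays in $\mathcal T_2$, and let $z=a_\rho\in\mathcal T_1$. In $\mathcal T_1$, edges enter $z$ from $W$ and from the two flanks of $\rho$. These flanks are equivalent by (i). The neighbours of $z$ in $\mathcal T_0$ are the flanks of the three edges. Those of the edge from $W$ are equivalent to $W$ and sum to $-\psi(W)\ne0$. The others are equivalent to the flanks of $\rho$. Hence $W$ is equivalent to the flanks of $\rho$.

Step (v) shows that even acute corners of the rhombi (R1) and (R3) of $\mathcal T_1$ are equivalent. For (R2) the acute corners are the ends of consecutive rays $\rho,\rho'$ in $\mathcal T_2$. Then (iv) and (iii) give $y_\rho\equiv a_\rho\equiv a_{\rho'}\equiv y_{\rho'}$.

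So in every tile of $\mathcal T_1$ the two even corners are equivalent, and therefore all even vertices of $\mathcal T_1$ are. Every other even site is equivalent to one of them by (i) and (ii). ∎

We now turn to the interacting electrons. No gap is assumed around the flat band, so we first bound the number of nearby levels. Let $K_\Lambda$ be the restriction of $K$ to $\Lambda$. Let $\Pi,\Pi_+,\Pi_-$ be its projectors onto zero, positive and negative energies.

The product of the nonzero eigenvalues of $K_\Lambda$ is a nonzero integer, and each has modulus at most 8. By this familiar argument [14], for $0<\eta<1$,

$$\#\{\text{eigenvalues with }0<|E|<\eta\}\le|\Lambda|\,\frac{\log 8}{\log(1/\eta)} .\tag{3}$$

It follows that

$$\operatorname{av}\|(\Pi-P)\delta_x\|^2=0.\tag{4}$$

To see this, let $\Pi'$ project onto the zero modes of $K_\Lambda$ that vanish at the sites having a neighbour outside $\Lambda$. Then $\Pi'\le\Pi$, $\Pi'\le P$ and $\operatorname{Tr}(\Pi-\Pi')=o(|\Lambda|)$. Take a continuous function $0\le\chi\le1$, supported in $(-\eta,\eta)$, with $\chi(0)=1$. Polynomial approximation gives

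$$\sum_{x\in\Lambda}P_{xx}\le\sum_{x\in\Lambda}\chi(K)_{xx}=\operatorname{Tr}\chi(K_\Lambda)+o(|\Lambda|).$$

By (3) and $\eta\to0$, we obtain $\sum_{x\in\Lambda}(P-\Pi')_{xx}=o(|\Lambda|)$, which proves (4). Since $\operatorname{Tr}\chi(K_\Lambda)/|\Lambda|$ converges, the average defining $\nu$ is a true limit.

*Proof of Theorem 1.* Put $p_x=\Pi_{xx}$. Because $\varepsilon K_\Lambda\varepsilon=-K_\Lambda$, the projector $\Pi$ does not connect the two sublattices. For $x,y$ on the same sublattice,

$$(\Pi_+)_{xy}=(\Pi_-)_{xy}=g_{xy}:=\tfrac12(\delta_{xy}-\Pi_{xy}).$$

Consider the Néel determinant in which the negative levels are doubly occupied, the even zero modes carry spin up and the odd ones spin down. It has $|\Lambda|$ electrons and the minimal kinetic energy $E_0$. Its spin densities are $(1\pm p_x)/2$. Since the entropy of the Gibbs state is at most $|\Lambda|\log4$, comparison with this determinant gives

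$$\langle H_{\rm kin}\rangle-E_0+\frac U2\sum_x\langle(n_x-1)^2\rangle\le\frac U4\sum_x(1-p_x^2)+T|\Lambda|\log4 .\tag{5}$$

Write $\|O\|_*=\langle O^\dagger O\rangle^{1/2}$, so that $\|AO\|_*\le\|A\|\,\|O\|_*$. For a real orbital $u$, let $f_\sigma(u)=\sum_xu_xf_{x\sigma}$, and set

$$e_x^2=\sum_\sigma\Big(\|f_\sigma(\Pi_+\delta_x)\|_*^2+\|f^\dagger_\sigma(\Pi_-\delta_x)\|_*^2\Big).$$

Then $\sum_xe_x^2$ is the mean number of particles above and holes below the flat band. We bound those with $|E|\ge\eta$ by (5) and the rest by (3):

$$\operatorname{av}e_x^2\le\frac{U/4+T\log4}{\eta}+\frac{2\log8}{\log(1/\eta)} .$$

Hence $\operatorname{av}e_x^2\to0$.

Next introduce the spin-summed bilinears

$$F_{xy}=\sum_\sigma f^\dagger_{x\sigma}f_{y\sigma}-\delta_{xy},\qquad
\bar F_{xy}=\sum_\sigma f^\dagger_\sigma(\Pi\delta_x)f_\sigma(\Pi\delta_y)-\Pi_{xy}.$$

Split each $f_{x\sigma}$ into its three spectral parts, and normal order the nonzero modes relative to the Fermi sea. A term that still contains such a mode has a particle or hole annihilator on the right, or a creator on the left. Its expectation is bounded by a constant times $e$ at one of the sites involved.

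For sites on one sublattice, the remaining terms give $\langle F_{xx}\rangle\simeq\langle\bar F_{xx}\rangle$ and

$$\langle F_{xy}F_{zw}\rangle\simeq\langle\bar F_{xy}\bar F_{zw}\rangle+g_{yz}\big(\Pi_{xw}+\langle\bar F_{xw}\rangle\big)+g_{xw}\big(\Pi_{yz}-\langle\bar F_{zy}\rangle\big)+2g_{xw}g_{yz}.\tag{6}$$

Here $\simeq$ means equality up to $O(e_x+e_y+e_z+e_w)$. When all four sites coincide, (6) reads

$$\langle(n_x-1)^2\rangle\simeq\|\bar F_{xx}\|_*^2+\tfrac12(1-p_x^2).$$

Inserting this into (5), we find

$$\operatorname{av}\|\bar F_{xx}\|_*^2\to0.\tag{7}$$

We extend (7) to off-diagonal elements by taking commutators. We have $\|\bar F_{xy}\|\le3$ and

$$\|[A,B]\|_*\le\|A\|\,\|B\|_*+\|B\|\,\|A\|_* .$$

The canonical anticommutation relations give

$$\begin{aligned}
[\bar F_{xx},\bar F_{yy}]&=\Pi_{xy}(\bar F_{xy}-\bar F_{yx}),\\
[\bar F_{xx},\bar F_{xy}-\bar F_{yx}]&=p_x(\bar F_{xy}+\bar F_{yx})-2\Pi_{xy}\bar F_{xx},\\
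[\bar F_{xy},\bar F_{yz}]&=p_y\bar F_{xz}-\Pi_{xz}\bar F_{yy}.
\end{aligned}$$

Call $x,y$ *adjacent* if $|\Pi_{xy}|\ge\kappa$; this forces $p_x,p_y\ge\kappa^2$. The first two identities control $\bar F_{xy}$ and $\bar F_{yx}$ for adjacent sites. The third carries the control along a chain. So if a chain of adjacent sites joins $x$ to $y$ within the disc $B_{L+2}$ of radius $L+2$ about $x$, then

$$\|\bar F_{xy}\|_*+\|\bar F_{yx}\|_*\le C(L,\kappa)\sum_{z\in B_{L+2}}\|\bar F_{zz}\|_* .\tag{8}$$

Theorem 2 supplies these chains. Call $y$ *$L$-linked* to $x$ if, for every set $C$ containing $x$ but not $y$, some confined state $\psi$ supported in $B_L$ has $K(1_C\psi)\ne0$. Only finitely many patches and subsets occur at a given $L$. So we can choose $\psi$ with $\|\psi\|_1=1$ and $\|K(1_C\psi)\|_\infty\ge\kappa_L$, where $\kappa_L>0$ depends only on $L$.

Suppose that $y$ is $L$-linked to $x$ and that $B_{L+2}\subset\Lambda$. Put $\kappa=\kappa_L/9$, and let $C$ be the set of sites reached from $x$ by chains of adjacent sites in $B_{L+2}$. If $y\notin C$, choose $\psi$ as above. Since $\Pi\psi=\psi$,

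$$1_C\psi=\Pi1_C\psi+[1_C,\Pi]\psi .$$

The first term is annihilated by $K_\Lambda$. The second has entries of modulus at most $\kappa$ on $B_{L+2}$. As $K(1_C\psi)$ is supported in $B_{L+1}$, we get $\|K(1_C\psi)\|_\infty\le8\kappa<\kappa_L$, a contradiction. Thus (8) holds for $L$-linked pairs.

By Theorem 2(b) and compactness of the space of subsets $C$, in almost every tiling any two sites of one sublattice are $L$-linked for some $L$. Being $L$-linked is a property of a finite patch, and patch frequencies are the same in all tilings. Therefore, in *every* tiling, the sites $x$ that are $L$-linked to all sites of their sublattice within distance $R$ have a density tending to 1 as $L\to\infty$.

Now use (7) and (8), letting first $U\to0$ and then $L\to\infty$. We conclude that $\|\bar F_{xy}\|_*$ and $\|\bar F_{yx}\|_*$ tend to zero on average over these pairs. For $x\ne y$, equation (6) then gives, with errors that vanish on average,

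$$\langle F_{xx}\rangle\approx0,\qquad\langle F_{xy}F_{yx}\rangle\approx\tfrac12(1-p_xp_y),\qquad\langle F_{xx}F_{yy}\rangle\approx-\tfrac12\Pi_{xy}^2 .$$

We substitute these into the operator identity

$$\mathbf S_x\cdot\mathbf S_y=\tfrac14\big(1+F_{xx}-F_{yy}-F_{xx}F_{yy}\big)-\tfrac12F_{xy}F_{yx}\qquad(x\neq y).$$

The result is $\frac14p_xp_y+\frac18\Pi_{xy}^2$, and (4) completes the proof of (a).

For (b) we need the sign rule of [9,10],

$$\varepsilon_x\varepsilon_y\langle\mathbf S_x\cdot\mathbf S_y\rangle\ge0,$$

whose proof we recall for our state. Apply $f_{x\downarrow}\to\varepsilon_xf^\dagger_{x\downarrow}$ and view the two spin species as tensor factors. Then $H$ becomes $h\otimes1+1\otimes h-U\sum_xn_x\otimes n_x$, with $h$ real. The operator $\varepsilon_x\varepsilon_yS_x^+S_y^-$ becomes $f_x^\dagger f_y\otimes f_x^\dagger f_y$. Half filling becomes equality of the two particle numbers. In the expansion of the trace in powers of the last term of $H$, every contribution is a positive multiple of the square of a real trace. Rotation invariance gives the rule for $T>0$, and $T=0$ follows by a limit.

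We may therefore drop from $\langle\mathbf M_R(z)^2\rangle$ all pairs on opposite sublattices, as well as the terms $x=y$. Let $s_\pm$ be the sum of $P_{xx}$ over the even or odd sites of the disc. By (a), what remains is on average at least

$$\frac{s_+^2+s_-^2}{4N_R^2}-O(N_R^{-1})\ \ge\ \frac{(s_++s_-)^2}{8N_R^2}-O(N_R^{-1})$$

in the limit $U\to0$. The average over $z$ of $(s_++s_-)/N_R$ tends to $\nu$ as $R\to\infty$. Jensen's inequality gives (b). ∎

We next consider the Hartree–Fock problem of [3] at arbitrary $U$. In a collinear Néel determinant the two spin species fill the negative levels of $K\mp\varepsilon\Delta$. On finite connected bipartite graphs, the unrestricted minimizers are known to be of this collinear form [8]. The self-consistency equation is

$$\Delta_x=Um_x(\Delta),\qquad m_x(\Delta)=\tfrac12\varepsilon_x\operatorname{sgn}(K+\varepsilon\Delta)_{xx}.\tag{9}$$

Let $\mathcal G_L$ be the class of bipartite graphs of degree at most 8 in which every site is within $L$ steps of the support of a ring state. Here a ring state means a zero mode with eight entries $\pm1$ on one sublattice. For suitable $L$, this class contains all octagonal tilings.

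**Theorem 3.** *Let $U>0$. On every graph in $\mathcal G_L$, equation (9) has exactly one solution with $\inf\Delta>0$. If two such graphs coincide within $R$ steps of $x$, their moments at $x$ differ by at most $Ce^{-\alpha R}$, where $C$ and $\alpha>0$ depend only on $U$ and $L$. In almost every octagonal tiling, $m_x\to P_{xx}/2>0$ at every site as $U\to0$.*

*Proof.* Let $\delta\le\Delta\le U/2$ with $\delta>0$. Put $h=K+\varepsilon\Delta$ and

$$G=(h-i\omega)^{-1}\varepsilon=(\Delta+\varepsilon K-i\omega\varepsilon)^{-1}.$$

The operator $\varepsilon K$ is antisymmetric. Hence $|h|\ge\delta$ and $G+G^\dagger=2G^\dagger\Delta G$. Also $|G_{xy}|=|G_{yx}|$. It follows that

$$m_x=\frac1{2\pi}\int\operatorname{Re}G_{xx}\,d\omega=\sum_yw_{xy},\qquad w_{xy}=\frac{\Delta_y}{2\pi}\int|G_{yx}|^2d\omega,$$

$$\Big|\frac{\partial m_x}{\partial\log\Delta_y}\Big|=\frac{\Delta_y}{2\pi}\Big|\int\operatorname{Re}(G_{xy}G_{yx})\,d\omega\Big|\le w_{xy}.$$

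For $|\omega|\ge\omega_0(U)$, the Neumann series gives $|\operatorname{Im}G_{xx}|\ge1/(2|\omega|)$, and so $\operatorname{Re}G_{xx}\ge\delta/(4\omega^2)$. For $y=x$, the last inequality above has slack

$$\frac{\Delta_x}\pi\min\Big\{\int(\operatorname{Re}G_{xx})^2d\omega,\ \int(\operatorname{Im}G_{xx})^2d\omega\Big\},$$

which is therefore bounded away from zero. As $m_x\le\frac12$, we obtain

$$\sum_y\Big|\frac{\partial\log m_x}{\partial\log\Delta_y}\Big|\le\theta(\delta,U)<1.\tag{10}$$

So $\Delta\mapsto\max(\delta,Um(\Delta))$ is a contraction in Thompson's metric $\sup|\log\Delta-\log\Delta'|$ [15]. It has a unique fixed point, and this satisfies $\Delta\ge Um$.

We bound the fixed point from below, independently of $\delta$. Let $\psi$ be a real normalized confined state on one sublattice. Then $\sum_y\psi_y(\Delta_y-i\omega\varepsilon_y)G_{yx}=\psi_x$. By the Cauchy–Schwarz inequality,

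$$\psi_x^2\le\Big(\sum_y\psi_y^2\Delta_y+\omega^2\sum_y\frac{\psi_y^2}{\Delta_y}\Big)\operatorname{Re}G_{xx}.$$

Integration gives $m_x\ge\frac12\psi_x^2(\Delta_{\min}/\Delta_{\max})^{1/2}$, with extrema taken over the support of $\psi$. Choosing $x$ at the minimum and using $\Delta_{\max}\le U/2$, we find

$$\Delta_{\min}\ge\frac U2\min_{\operatorname{supp}\psi}\psi_x^4 .\tag{11}$$

For a ring state this bound is $U/128$. For neighbours $x,y$, the Neumann series gives $|G_{yx}|\ge1/(2\omega^2)$ at large $|\omega|$. Hence $\Delta_x\ge Uw_{xy}\ge c(U)\Delta_y$, where we may take $c(U)\le1$. Thus $\Delta\ge c(U)^LU/128$ everywhere. For smaller $\delta$ the fixed point solves (9). Any solution with positive infimum is such a fixed point, which proves uniqueness.

For locality we use the Combes–Thomas argument [16]. Conjugation by $e^{\alpha d(x,\cdot)}$, with $d$ the graph distance, changes $h$ by $O(\alpha)$ in norm. So for small $\alpha$ the conjugated $G$ has norm at most $2(\delta^2+\omega^2)^{-1/2}$. After decreasing $\alpha$, the bound (10) still holds with weights $e^{\alpha d(x,y)}$ and a constant $\theta'<1$.

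By the resolvent identity, changing the graph and $\Delta$ outside the common ball changes $\log m_y$ by at most $C'e^{-\alpha(R-d(x,y))}$. For the two solutions $\Delta,\Delta'$, put

$$D=\max_{d(x,y)\le R}e^{\alpha(R-d(x,y))}\,|\log\Delta_y-\log\Delta'_y| .$$

The two estimates give $D\le\theta'D+C'$, which proves the exponential bound.

Finally let $U\to0$ along a subsequence on which $\Delta/U$ converges pointwise to some $q$. By (11) and Theorem 2(a), $q>0$ everywhere. For $\omega\neq0$, any weak limit $u$ of $(h/U-i\omega)^{-1}\delta_x$ satisfies

$$Ku=0,\qquad P(\varepsilon q-i\omega)u=P\delta_x .$$

The operator $A=PqP$ is positive and injective on $\ker K$, and it commutes with $\varepsilon$. Fatou's lemma gives

$$\liminf m_x\ge\frac1{2\pi}\int\Big(\frac{A}{A^2+\omega^2}\Big)_{xx}d\omega=\tfrac12P_{xx}.$$

Conversely, $\operatorname{sgn}(h)(1-P)$ converges strongly to $\operatorname{sgn}K$, whose diagonal vanishes. So $\limsup m_x\le P_{xx}/2$. ∎

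The last statement establishes Koga's conjecture for almost every tiling. It also identifies the amplitudes in Theorem 1(a) with the Hartree–Fock moments.

Theorem 3 accounts for the other observations of [3] as well. A patch of radius $R$ lies in one of finitely many vertex stars of some $\mathcal T_n$ with $\tau^n=O(R)$, so there are $O(R^2)$ such patches. The moments therefore lie in $O(R^2)$ intervals of length $O(e^{-\alpha R})$. For every $U>0$ their closure has box dimension zero, and their distribution has no absolutely continuous part. This is the origin of the nested peaks seen in the histograms.

Likewise, all vertices of $\mathcal T_n$ are eightfold in $\mathcal T_{n-2}$, and so have the same surroundings out to a distance of order $\tau^n$. Their moments agree to within $Ce^{-c\tau^n}$. At fixed $U$, the contrast of the magnetic pattern on the inflated tilings thus fades faster than any power of the scale.

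We close with what remains open. Theorem 1 takes $U\to0$ before the distance tends to infinity, so it does not give long-range order at a fixed coupling. Between opposite sublattices it fixes only the sign of the correlations. Their locking is expected to be of second order in $U$, and proving it would raise $\nu^2/8$ to the Hartree–Fock value $\nu^2/4$. Away from half filling the comparison (5) no longer forces single occupancy of the flat band, and the magnetic state there is not determined by these arguments.
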